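\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\softmax}{softmax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{How Much of BIC Is DIC?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest fraction of a Bayesian incentive-compatible mechanism that can always be reproduced in dominant strategies. For arbitrary agent-specific utility domains and \emph{every} independent full-support prior, the threshold is $1/\kappa$, where $\kappa$ counts the agents of incentive rank at least two, plus one if some agent has rank one. With $n$ agents and a common domain it is therefore either $1$ or $1/n$: once equivalence fails, nothing guarantees more than random dictatorship. The failure depends neither on the requirement that surplus be preserved nor on lottery-valued alternatives.
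\end{abstract}

\section{Introduction}

A mechanism is Bayesian incentive compatible (BIC) if honesty is a best response on average over the other agents' types, and dominant-strategy incentive compatible (DIC) if it is a best response whatever they report. \citet{whitmeyer} characterizes the finite utility domains on which every BIC mechanism, in every environment and under every independent full-support prior, has a DIC counterpart with the same interim utilities and expected surplus. They are the domains of \emph{incentive rank} at most one, on which a single scalar index summarizes how preferences vary with type. At higher rank he constructs a two-agent counterexample under one specially chosen prior. We ask how much of the equivalence is lost, and under which priors.

To measure the loss, we \emph{dilute} a BIC mechanism: we run it with probability $\alpha$, and otherwise ignore the reports and draw an alternative from its \emph{ex ante} distribution. We call $\alpha$ \emph{attainable} if, in every environment, every mechanism diluted in this way has a payoff-equivalent DIC mechanism. Exact equivalence is the case $\alpha=1$. Letting one of the $n$ agents, drawn at random, choose from her interim menu always attains $1/n$.

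Our main result is that, on a common domain of rank at least two, no larger fraction is attainable under any prior. The result extends to infinite domains and to domains that differ across agents. Each agent of rank at least two counts as one dictator, all agents of rank one together count as one more, and the threshold is the reciprocal of the number of dictators. We also show that equivalence still fails when only interim utilities must be matched, and when every alternative assigns each agent a sure prize.

For the positive direction, we merge the rank-one agents with a logit allocation rule and randomize among dictators. For the negative direction, we build an environment in which each agent cares intensely about one linear statistic of the allocation. Her report leaves that statistic unchanged on average, and a payoff-equivalent DIC mechanism must leave it essentially unchanged profile by profile. Different agents' statistics point in different directions of one plane. This forces the DIC allocation to be additive across agents, so the agents must divide a single unit of influence.

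\section{Environment and attainable fractions}

Each agent $i$ in a finite set $I$ has a \emph{utility domain} $(T_i,X_i,u_i)$ and a prior $\pi_i$. The type set $T_i$ is a measurable space, the prize set $X_i$ is any nonempty set, and each $u_i(\cdot,x)$ is $\pi_i$-integrable. Types are independent. The domain is \emph{finite} if $T_i$ and $X_i$ are.

Let $H_i$ be the linear span of the functions $u_i(\cdot,x)-u_i(\cdot,x')$ on $T_i$, and let $H_i+\R$ be its sum with the constants. We assume that $\pi_i$ has \emph{full support}: a function in $H_i+\R$ that is nonnegative almost everywhere is nonnegative everywhere. This holds if every type has positive probability, or if utility is continuous in type and nonempty open sets have positive probability.

An \emph{environment} is a finite set $\cA$ of alternatives together with a finitely supported lottery $\lambda_i(a)$ over $X_i$ for each $i$ and $a$. Write $v_i(t_i,a)$ for the expected utility of $\lambda_i(a)$, and extend functions on $\cA$ linearly to $\Delta(\cA)$. A mechanism $M=(q,p)$ consists of a measurable allocation rule $q\colon\prod_iT_i\to\Delta(\cA)$ and measurable payments $p_i$, integrable over $t_{-i}$ for each $t_i$. Set
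\begin{gather*}
Q_i(t_i)\coloneqq\E_{t_{-i}}q(t_i,t_{-i}),\qquad \bar q\coloneqq\E q,\\
U_i(t_i)\coloneqq v_i(t_i,Q_i(t_i))-\E_{t_{-i}}p_i(t_i,t_{-i}),\qquad
W(q)\coloneqq\E\sum_iv_i(t_i,q(t)).
\end{gather*}
The mechanism is DIC if, for all $i$, $t_i$ and $t_{-i}$, the report $s=t_i$ maximizes $v_i(t_i,q(s,t_{-i}))-p_i(s,t_{-i})$. It is BIC if $s=t_i$ maximizes the expectation of this expression over $t_{-i}$. Equivalently, it is BIC if
\begin{equation}\label{eq:bic}
U_i(t)-U_i(s)\leq v_i(t,Q_i(t))-v_i(s,Q_i(t))\qquad\text{for all }i\text{ and all }s,t\in T_i.
\end{equation}
DIC implies BIC. It also implies that, for $y=q(t,t_{-i})$ and $y'=q(s,t_{-i})$,
\begin{equation}\label{eq:dic}
v_i(t,y)-v_i(s,y)\geq v_i(t,y')-v_i(s,y').
\end{equation}
Two mechanisms are \emph{payoff-equivalent} if they have the same $U_i(t_i)$ for all $i$ and $t_i$, and the same $W$.

For $\alpha\in[0,1]$, the \emph{dilution} of $M$ is $M^\alpha\coloneqq(\alpha q+(1-\alpha)\bar q,\ \alpha p)$. It is BIC if $M$ is. Its interim utilities and surplus are
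\[
U_i^\alpha(t_i)=\alpha U_i(t_i)+(1-\alpha)v_i(t_i,\bar q)\qquad\text{and}\qquad \alpha W(q)+(1-\alpha)W(\bar q).
\]

\begin{definition}
Given the agents, their domains and the prior, $\alpha\in[0,1]$ is \emph{attainable} if, in every environment and for every BIC mechanism $M$, some DIC mechanism is payoff-equivalent to $M^\alpha$.
\end{definition}

Thus $\alpha$ is the share of a mechanism's effect on payoffs, relative to not asking for reports at all, that dominant strategies can retain. It is a relative measure and does not depend on the units of utility. A finite domain is \emph{universally robustifiable} in the sense of \citet{whitmeyer} when $\alpha=1$ is attainable for every number of agents sharing that domain and every prior.

\section{Incentive rank}

Agent $i$'s \emph{incentive rank} $r_i$ is the dimension of $H_i+\R$ modulo the constants. On a finite domain this is the rank of the matrix of double differences of $u_i$, as in \citet{whitmeyer}. Define
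\[
\kappa\coloneqq\#\{i: r_i\geq2\}+\mathbf 1\{r_i=1\text{ for some }i\},
\]
with the convention that $\kappa\coloneqq1$ if every agent has rank zero.

\begin{theorem}\label{thm:main}
Fix any domains and any independent full-support prior.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $\alpha<1/\kappa$ is attainable. So is $\alpha=1/\kappa$ if each agent of rank one has finitely many types.
\item No $\alpha>1/\kappa$ is attainable. For each such $\alpha$ there is a counterexample with three alternatives.
\end{enumerate}
\end{theorem}

Neither the prior nor the rank beyond two affects the threshold. The next two statements are special cases.

\begin{corollary}\label{cor:common}
Let $n\geq2$ agents share a finite domain of incentive rank $r$. Under every independent full-support prior, the largest attainable fraction is $1$ if $r\leq1$ and $1/n$ if $r\geq2$.
\end{corollary}

This contains the characterization in \citet[Theorem 3.2]{whitmeyer}. By his Corollary 3.4, the value $1/n$ is generic once there are at least three types and three prizes.

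\begin{corollary}
On finite domains, and under any given independent full-support prior, BIC--DIC equivalence holds in every environment if and only if every agent has rank at most one or only one agent has positive rank.
\end{corollary}

So a single multidimensional agent destroys equivalence as soon as anyone else has relevant private information, even a single bit.

\section{Sufficiency}

We first show that the set $I_1$ of rank-one agents can act as one dictator. For finite or interval type sets this is essentially the theorem of \citet{ggkms}. We give a proof that covers arbitrary type sets and makes explicit that $\bar q$ is preserved. We use the theorem of \citet{komlos}: a bounded sequence in $L^1$ has a subsequence such that, along it and along each further subsequence, the Ces\`aro means converge almost everywhere to one integrable function.

\begin{lemma}\label{lem:block}
Let $M$ be BIC and $\beta\in(0,1)$. There is a DIC mechanism that uses only the reports of $I_1$, charges only $I_1$, has \emph{ex ante} lottery $\bar q$, and gives each $i\in I_1$ the same interim utilities and the same expected gross utility $\E v_i$ as $M^\beta$. If $T_i$ is finite for every $i\in I_1$, the same holds for $\beta=1$.
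\end{lemma}

\begin{proof}
For $i\in I_1$ write $v_i(t,a)=\theta_i(t)f_i(a)+\mu_i(t)+c_i(a)$ with $\theta_i\in H_i$. Let $\cA_0$ be the support of $\bar q$. Let $q^\beta$ and $Q_i^\beta$ be the allocation rule and interim lotteries of $M^\beta$, and put $F_i\coloneqq f_i\circ Q_i^\beta$ and $V_i\coloneqq U_i^\beta-\mu_i$.

\emph{Step 1: interim utilities.} Call $t$ regular if $F_i(t)$ lies in the interval
\[
\Lambda_i\coloneqq\beta\conv f_i(\cA_0)+(1-\beta)f_i(\bar q).
\]
Almost every type is regular. Let $\psi_i(\theta)$ be the supremum of $V_i(t)+F_i(t)(\theta-\theta_i(t))$ over regular $t$. By \eqref{eq:bic}, $\psi_i$ is a finite convex function with slopes in $\Lambda_i$, and every regular $t$ satisfies
\begin{equation}\label{eq:psi}
\psi_i(\theta_i(t))=V_i(t)\qquad\text{and}\qquad F_i(t)\in\partial\psi_i(\theta_i(t)).
\end{equation}
If $F_i(t)$ lies above $\Lambda_i$, then \eqref{eq:bic} gives $\theta_i(t)\geq\theta_i(s)$ for all regular $s$. By full support, $\theta_i(t)$ is then the essential supremum of $\theta_i$, hence a limit of regular values. The case of $F_i(t)$ below $\Lambda_i$ is symmetric. As \eqref{eq:bic} makes $V_i$ a Lipschitz function of $\theta_i$, the first part of \eqref{eq:psi} holds for all types. We redefine $F_i$ at irregular types as the right derivative of $\psi_i$, so that the second part does too.

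If $f_i$ is constant on $\cA_0$, then $\psi_i$ is affine with that slope. Under any rule supported on $\cA_0$ that ignores her report, we can then give $i$ the \emph{ex post} utility $\mu_i+V_i$ in dominant strategies. We do so and omit such agents below. For the others, $\Lambda_i$ lies in the interior of $\conv f_i(\cA_0)$.

\emph{Step 2: the allocation rule.} For $\omega\in\R^{\cA_0}$ and $\varphi_i\in L^1(\pi_i)$, define scores $s(t)\coloneqq\omega+\sum_i\varphi_i(t_i)f_i\in\R^{\cA_0}$. Consider minimizing the convex functional
\[
\E\Big[\log\sum_{a\in\cA_0}e^{s_a(t)}-\sum_{a\in\cA_0}s_a(t)q^\beta_a(t)\Big].
\]
The integrand is almost surely at least $(1-\beta)\min_{a\in\cA_0}\bar q(a)\cdot\osc s(t)$, where $\osc$ denotes maximum minus minimum. Normalize a minimizing sequence by $\E\varphi_i=0$ and $\min\omega=0$. By Jensen's inequality, $\osc\omega$ and $\E\osc(\omega+\varphi_if_i)$ are at most $\E\osc s$. Hence $\omega$ is bounded and each $\varphi_i$ is bounded in $L^1$. Koml\'os's theorem, convexity and Fatou's lemma yield a minimizer.

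Let $q^*\coloneqq\softmax(s)$, that is, $q^*_a\propto e^{s_a}$ on $\cA_0$. Differentiating in $\omega$, and in bounded directions in $\varphi_i$, gives $\E q^*=\bar q$ and $\E[f_i(q^*)\mid t_i]=F_i(t_i)$ almost everywhere.

\emph{Step 3: payments.} Let $\Phi_i(\varphi,t_{-i})$ be the value of $f_i(q^*)$ when $\varphi_i(t_i)$ is replaced by the number $\varphi$, and let $\bar\Phi_i(\varphi)$ be its expectation. Both are continuous and strictly increasing in $\varphi$, with range the interior of $\conv f_i(\cA_0)$. Changing $\varphi_i$ on a null set, we may assume that $\bar\Phi_i(\varphi_i(t_i))=F_i(t_i)$ for every $t_i$. Define
\[
\Psi_i(\theta,t_{-i})\coloneqq\psi_i(0)+\int_0^\theta\Phi_i\big(\bar\Phi_i^{-1}(\psi_i'(\tau)),t_{-i}\big)\,d\tau .
\]
This function is convex in $\theta$, has expectation $\psi_i(\theta)$, and by \eqref{eq:psi} has the subgradient $f_i(q^*(t))$ at $\theta_i(t_i)$. Choose payments so that truthful \emph{ex post} utility is $\mu_i(t_i)+\Psi_i(\theta_i(t_i),t_{-i})$. The subgradient inequality is DIC, and interim utility is $U_i^\beta$. Expected gross utility is $\E[\theta_iF_i+\mu_i]+c_i(\bar q)$, as under $M^\beta$.

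With finite type sets these mechanisms are bounded uniformly in $\beta$, and any limit point as $\beta\uparrow1$ proves the last claim.
\end{proof}

\begin{proposition}\label{prop:suff}
Part (i) of Theorem~\ref{thm:main} holds.
\end{proposition}

\begin{proof}
The case $\alpha=0$ is trivial, so let $\alpha=\beta/\kappa$ with $\beta$ as in Lemma~\ref{lem:block}. Partition the agents of positive rank into $\kappa$ blocks: a singleton for each agent of rank at least two, and $I_1$ if it is nonempty. (If all ranks are zero, take one empty block, with the constant rule $\bar q$.) For $I_1$, use the mechanism of Lemma~\ref{lem:block}. For a singleton $\{i\}$, implement $Q_i^\beta(t_i)$ and charge $i$ her interim payment under $M^\beta$. This is DIC because $M^\beta$ is BIC.

Each block's mechanism gives its members their interim and expected gross utilities under $M^\beta$. By independence, it gives everyone else those of the constant lottery $\bar q$. The uniform mixture of the $\kappa$ mechanisms is DIC and gives every agent of positive rank the interim and expected gross utilities of $M^{\beta/\kappa}$. For an agent of rank zero, expected gross utility depends only on $\bar q$, and \eqref{eq:bic} determines interim utility up to a constant. A lump sum corrects that constant.
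\end{proof}

\section{Necessity}

\subsection{A three-alternative obstruction}\label{sec:obs}

Let $k\geq1$. Take agents $K\coloneqq\{1,\dots,k\}$ of rank at least two and one more agent, $0$, of positive rank. A \emph{frame} consists of
\begin{itemize}[nosep]
\item for each $i\in K$, a nonconstant $h_i\in H_i$, a function $g_i\in H_i$, and types $t_i^-,t_i^+$ with $g_i(t_i^-)=g_i(t_i^+)\eqqcolon\gamma_i$;
\item a function $g_0\in H_0$ and a type $t_0^-$, with $\gamma_0\coloneqq g_0(t_0^-)$.
\end{itemize}
Write $Z_i\coloneqq\mathbf 1\{g_i(t_i)>\gamma_i\}$ and $\zeta_i\coloneqq\Pr(Z_i=1)$. We require that $0<\zeta_i<1$ for $i=0,\dots,k$, and that for $i\in K$ the set
\[
G_i\coloneqq\{t: g_i(t)>\gamma_i\text{ and }h_i(t)\text{ lies weakly between }h_i(t_i^-)\text{ and }h_i(t_i^+)\}
\]
has positive probability. Frames exist by Lemma~\ref{lem:frame} below.

There are three alternatives $O$, $A$, $B$. Fix $\delta\in(0,1/k)$ and define $q$ as follows.
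\begin{itemize}[nosep]
\item If $Z_1=\dots=Z_k=0$, choose $A$ when $Z_0=1$ and $B$ when $Z_0=0$.
\item If $Z_0=0$ and $i$ is the only member of $K$ with $Z_i=1$, choose $B$ with probability $\delta(i-1)(1-\zeta_i)$ and $O$ otherwise.
\item In all other cases choose $O$.
\end{itemize}
Put $e\coloneqq\prod_{i\in K}(1-\zeta_i)$, so that $\bar q(A)=\zeta_0e$ and $\bar q(B)\geq(1-\zeta_0)e$. For a lottery $y$, define
\[
\xi(y)\coloneqq\frac{y(A)}{\bar q(A)},\qquad \eta(y)\coloneqq\frac{y(B)}{\bar q(B)},\qquad R_i\coloneqq\big(1-(i-1)b\big)\xi-\eta\quad(i\in K),
\]
where $b\coloneqq\delta(1-\zeta_0)e/\bar q(B)\in(0,\delta]$. These functions are bounded in absolute value by $N\coloneqq1/(e\min\{\zeta_0,1-\zeta_0\})$, which does not depend on $\delta$. For $L>0$, let the gross utilities be
\begin{equation}\label{eq:w}
w_i(t,y)\coloneqq Lh_i(t)R_i(y)-g_i(t)\xi(y)\quad(i\in K),\qquad w_0(t,y)\coloneqq g_0(t)R_1(y),
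\end{equation}
and zero for any remaining agents. We realize them by lotteries in \S\ref{sec:embed}.

If $i\in K$ and $Z_i=1$, then $\xi(Q_i)=0$ and $\eta(Q_i)=(i-1)b$, so $R_i(Q_i)=-(i-1)b=R_i(\bar q)$. By averaging, if $Z_i=0$, then $\xi(Q_i)=1/(1-\zeta_i)$ and again $R_i(Q_i)=R_i(\bar q)$. For agent $0$, $R_1(Q_0)$ equals $1/\zeta_0$ if $Z_0=1$ and $-1/(1-\zeta_0)$ if $Z_0=0$.

Charge $p_i\coloneqq-\gamma_i\xi(q)$ to $i\in K$ and $p_0\coloneqq\gamma_0R_1(q)$ to agent $0$. Type $t$ who reports $s$ then obtains
\[
Lh_i(t)R_i(\bar q)+(\gamma_i-g_i(t))\,\xi(Q_i(s))\qquad\text{or}\qquad(g_0(t)-\gamma_0)R_1(Q_0(s)),
\]
respectively. Truth maximizes both expressions, so $M\coloneqq(q,p)$ is BIC.

For later use we allow $M$ to be mixed with any constant lottery $c$; dilution is the case $c=\bar q$. Let $m\coloneqq\alpha\bar q+(1-\alpha)c$. Since $\xi(\bar q)=1$ and $R_1(\bar q)=0$, the mixture with weight $\alpha$ on $M$ has interim utilities
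\begin{equation}\label{eq:target}
\begin{aligned}
&Lh_i(t)R_i(m)-(\xi(m)-\alpha)g_i(t)+\alpha\frac{(\gamma_i-g_i(t))_+}{1-\zeta_i}&&\text{for }i\in K,\\
&g_0(t)R_1(m)+\alpha(g_0(t)-\gamma_0)R_1(Q_0(t))&&\text{for agent }0.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:interim}
Let a BIC mechanism with interim lotteries $\hat Q_i$ have the interim utilities \eqref{eq:target}, up to additive constants. Then, for $i\in K$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\xi(\hat Q_i(t))\leq\xi(m)-\alpha$ for every $t\in G_i$;
\item $R_1(\hat Q_0(t))\geq R_1(m)+\alpha/\zeta_0$ whenever $g_0(t)>\gamma_0$;
\item $(h_i(t)-h_i(s))\big(R_i(\hat Q_i(t))-R_i(m)\big)\geq-3N|g_i(t)-g_i(s)|/L$ for all $s,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $h_i(t)=\theta h_i(t_i^-)+(1-\theta)h_i(t_i^+)$ with $\theta\in[0,1]$. Add \eqref{eq:bic} for $s=t_i^-$ and $s=t_i^+$ with weights $\theta$ and $1-\theta$. The terms in $L$ cancel, leaving
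\[
-(\xi(m)-\alpha)(g_i(t)-\gamma_i)\leq-\xi(\hat Q_i(t))(g_i(t)-\gamma_i).
\]
Part (b) is \eqref{eq:bic} with $s=t_0^-$. Part (c) follows from \eqref{eq:bic} because the last two terms in the first line of \eqref{eq:target} form a $2N$-Lipschitz function of $g_i(t)$.
\end{proof}

The next lemma is the source of the constant. In it, $y(J,z)$ should be read as the expected allocation given that $t_i\in G_i$ for $i\in J$ and that $Z_0=z$.

\begin{lemma}\label{lem:algebra}
Let $y(J,z)$ be lotteries indexed by $J\subseteq K$ and $z\in\{0,1\}$, and put $y(J)\coloneqq\zeta_0y(J,1)+(1-\zeta_0)y(J,0)$. Suppose that, for all $i\in K$,
\begin{equation}\label{eq:limits}
\xi(y(\{i\}))\leq\xi(m)-\alpha,\quad R_i(y(\{i\}))=R_i(m),\quad R_1(y(\emptyset,1))\geq R_1(m)+\frac{\alpha}{\zeta_0}.
\end{equation}
If
\begin{equation}\label{eq:rigid}
R_i(y(J\cup\{i\},z))=R_i(y(J,z))\qquad\text{for all }i,J,z,
\end{equation}
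then
\begin{equation}\label{eq:two}
\begin{aligned}
\xi(y(K))&\leq\sum_{i\in K}\xi(y(\{i\}))-(k-1)\xi(m),\\
\zeta_0R_1(y(\emptyset,1))&\leq\zeta_0R_1(y(K,1))+k^2\delta N.
\end{aligned}
\end{equation}
Moreover, \eqref{eq:limits} and \eqref{eq:two} alone imply
\begin{equation}\label{eq:bound}
(k+1)\alpha\leq(1-\zeta_0)\xi(m)+\zeta_0\eta(m)+k^2\delta N.
\end{equation}
\end{lemma}

\begin{proof}
The first line of \eqref{eq:two} is trivial for $k=1$. Let $k\geq2$. For distinct $i,j\notin J$, \eqref{eq:rigid} shows that both $R_i$ and $R_j$ vanish on
\[
y(J\cup\{i,j\})-y(J\cup\{i\})-y(J\cup\{j\})+y(J).
\]
So does $\xi$, because $R_i-R_j=(j-i)b\,\xi$. Hence $\xi(y(J))$ is additive in $J$, and
\[
\xi(y(K))=\sum_{i\in K}\xi(y(\{i\}))-(k-1)\xi(y(\emptyset)).
\]
Also $R_i(y(\emptyset))=R_i(y(\{i\}))=R_i(m)$ for $i=1,2$, so $\xi(y(\emptyset))=\xi(m)$. This proves the first line. For the second, add the members of $K$ to $J$ one at a time. As $R_1=R_i+(i-1)b\,\xi$, adding $i$ changes $R_1$ by at most $k\delta N$.

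Finally, $\zeta_0R_1(y(K,1))\leq\zeta_0\xi(y(K,1))\leq\xi(y(K))$. Therefore \eqref{eq:limits} and \eqref{eq:two} give
\[
\alpha+\zeta_0R_1(m)\leq\xi(y(K))+k^2\delta N\leq\xi(m)-k\alpha+k^2\delta N.
\]
Since $R_1=\xi-\eta$, this is \eqref{eq:bound}.
\end{proof}

\subsection{Embedding the obstruction}\label{sec:embed}

\begin{lemma}\label{lem:frame}
For any nonconstant functions $h_i\in H_i$, $i\in K$, there is a frame containing them.
\end{lemma}

\begin{proof}
We use the following fact: for almost every value $y$ of a real random variable $Y$, both $\{Y\leq y\}$ and $\{Y\geq y\}$ have positive probability. For agent $0$, choose a nonconstant $g_0\in H_0$ and a number $\gamma$ with $0<\Pr(g_0\leq\gamma)<1$. Almost every $t_0^-$ with $g_0(t_0^-)\leq\gamma$ then works.

Fix $i\in K$ and drop the subscript. Choose $g\in H$ with $1,h,g$ linearly independent. By full support, the law of $(h,g)$ is not carried by a line. For types $s,s'$ with $h(s)<h(s')$, set
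\[
\phi(s)\coloneqq\frac{g(s)-g(s')}{h(s)-h(s')},\qquad d(t)\coloneqq g(t)-g(s')-\phi(s)(h(t)-h(s')).
\]
Then $d\in H+\R$ and $d(s)=d(s')=0$.

With positive probability, three independent types have noncollinear images under $(h,g)$. Ordering them by $h$ and applying Fubini's theorem, we find a nonnull set of pairs $(s,s')$ for which $\{d\neq0,\ h(s)\leq h\leq h(s')\}$ has positive probability.

Next fix $s'$. On $\{h<h(s')\}$ we have $d(t)=(\phi(t)-\phi(s))(h(t)-h(s'))$. By the fact above, for almost every $s$ in this set both $\{d\leq0\}$ and $\{d\geq0\}$ have positive probability.

Take a pair with both properties as $t^-,t^+$. For one of the two signs, $\pm d>0$ on a nonnull part of $\{h(s)\leq h\leq h(s')\}$. The corresponding function $\pm(g-\phi(s)h)$ completes the frame.
\end{proof}

We realize \eqref{eq:w} by perturbing a fixed lottery, as in \citet[Lemma 5.2]{whitmeyer}. Each $w_i(\cdot,a)$ belongs to $H_i$, so it is the integral of $u_i$ against a finitely supported signed measure $\nu_{i,a}$ of total mass zero. Let $\lambda_i^\circ$ be a lottery that is positive on the supports of these measures. For a small $\varepsilon>0$, common to all agents, each $\lambda_i(a)\coloneqq\lambda_i^\circ+\varepsilon\nu_{i,a}$ is a lottery. Then $v_i(t,a)$ is $\varepsilon w_i(t,a)$ plus a function of $t$ alone. Multiplying payments by $\varepsilon$ is a bijection between mechanisms that preserves BIC, DIC, dilution, equality of interim utilities and equality of surplus. We may therefore work with \eqref{eq:w} directly.

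\subsection{From average to pointwise invariance}

We now fix the frame, $\delta$ and $\alpha$, take $m=\bar q$, and let $L\to\infty$.

\begin{lemma}\label{lem:rigidity}
Suppose that, for each $L\in\mathbf N$, a DIC mechanism with allocation rule $q^L$ has the interim utilities of $M^\alpha$. Put $C_i^L\coloneqq\Cov(h_i(t_i),R_i(q^L(t)))$. Then $\liminf_LC_i^L\geq0$ for every $i\in K$. If $C_i^L\to0$ for every $i\in K$, then
\[
(k+1)\alpha\leq1+k^2\delta N.
\]
\end{lemma}

\begin{proof}
Let $t_i'$ be an independent copy of $t_i$. Write $\Delta h\coloneqq h_i(t_i)-h_i(t_i')$, define $\Delta g$ likewise, and set
\[
D\coloneqq R_i(q^L(t_i,t_{-i}))-R_i(q^L(t_i',t_{-i})).
\]
By \eqref{eq:dic}, $D\,\Delta h\geq-N|\Delta g|/L$. Since $\E[D\,\Delta h]=2C_i^L$, the first claim follows, and
\[
\E|D\,\Delta h|\leq2C_i^L+2N\,\E|\Delta g|/L.
\]

Suppose that $C_i^L\to0$. As $D$ is bounded, $\E[|D|;\Delta h\neq0]\to0$. To handle ties, let $a<1$ be the largest atom of the law of $h_i$ (zero if there is none). When $\Delta h=0$, a third independent draw has a different value of $h_i$ with probability at least $1-a$. The triangle inequality through that draw gives $(1-a)\E[|D|;\Delta h=0]\leq2\E[|D|;\Delta h\neq0]$. Hence $\E|D|\to0$.

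Let $y^L(J,z)\coloneqq\E[q^L\mid t_j\in G_j\text{ for }j\in J,\ Z_0=z]$, and pass to a subsequence along which these lotteries converge to limits $y(J,z)$. For $i\notin J$, the difference $R_i(y^L(J\cup\{i\},z))-R_i(y^L(J,z))$ is the expectation of $D$ conditional on a fixed event of positive probability. This proves \eqref{eq:rigid}.

Because $\E|D|\to0$, we also have $R_i(Q_i^L(\cdot))\to R_i(y(\emptyset))$ in $L^1$, and almost everywhere along a further subsequence. Lemma~\ref{lem:interim}(c) gives
\[
(h_i(t)-h_i(s))\big(R_i(y(\emptyset))-R_i(m)\big)\geq0
\]
for almost every pair $(t,s)$. The first factor takes both signs with positive probability, so $R_i(y(\{i\}))=R_i(y(\emptyset))=R_i(m)$. The other two conditions in \eqref{eq:limits} follow by averaging Lemma~\ref{lem:interim}(a) and (b). Now apply \eqref{eq:bound}, with $\xi(\bar q)=\eta(\bar q)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

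\begin{proof}
Part (i) is Proposition~\ref{prop:suff}. For (ii), let $1/\kappa<\alpha\leq1$, so that $\kappa\geq2$. Let agent $0$ be an agent of rank one if there is one, and otherwise any agent of rank at least two. Let $K$ consist of the other agents of rank at least two. Then $k+1=\kappa$.

For $i\in K$, the space $H_i$ has dimension at least two, so it contains a nonzero $h_i$ with $\E h_i=0$. Such a function is nonconstant. Extend these functions to a frame by Lemma~\ref{lem:frame}, and choose $\delta$ so that $\kappa\alpha>1+k^2\delta N$.

Suppose that, for every $L\in\mathbf N$, the mechanism $M^\alpha$ has a payoff-equivalent DIC mechanism with allocation rule $q^L$. Since $\E h_i=0$, \eqref{eq:w} gives
\[
W(q^L)=L\sum_{i\in K}C_i^L+O(1).
\]
Under $M^\alpha$ the interim value of $R_i$ does not depend on $t_i$, so its surplus is $O(1)$. Equality of surplus thus forces $\sum_iC_i^L\to0$. By the first claim of Lemma~\ref{lem:rigidity}, each $C_i^L\to0$. The second claim then contradicts the choice of $\delta$. Hence, for some $L$, the three-alternative environment of \S\ref{sec:embed} is a counterexample.
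\end{proof}

\section{Dropping the surplus requirement}

The preceding proof uses equality of surplus, and our definition dilutes with the particular lottery $\bar q$. We now examine how much depends on these two choices. Say that a mechanism is \emph{matched} if some DIC mechanism gives every type the same interim utility, whatever surplus it generates.

\begin{theorem}\label{thm:utilities}
Let $\kappa\geq2$ and $\alpha>1/\kappa$. Each of the following failures occurs in an environment with three alternatives.
\begin{enumerate}[label=(\roman*),nosep]
\item If the domains are finite, then under every full-support prior some deterministic BIC mechanism is not matched.
\item If, for each agent of rank at least two, some function in $H_i$ has an atomless law under the given prior, then $M^\alpha$ is not matched for some BIC mechanism $M$.
\item If the domains are finite, there are a full-support prior and a BIC mechanism $M$ such that $\alpha M+(1-\alpha)C$ is not matched for any constant mechanism $C$.
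\end{enumerate}
\end{theorem}

Part (ii) covers, for instance, multidimensional types that have a density and enter utility linearly.

\begin{proof}
(i) Use the construction with $k=1$, for which $q$ is deterministic. Let $t_1^-$ and $t_1^+$ minimize and maximize a nonconstant $h_1\in H_1$. Choose $g_1\in H_1$ equal at these two types and strictly larger at some type $t^*$. Then $G_1=\{g_1>\gamma_1\}$. Replacing $h_1$ by $-h_1$ and swapping $t_1^\pm$ if necessary, assume that $h_1(t^*)>h_1(t_1^-)$. Complete the frame for agent $0$ as in Lemma~\ref{lem:frame}.

Suppose that a DIC mechanism matches $M$. By Lemma~\ref{lem:interim}(a), with weight one on $M$, it never chooses $A$ when $Z_1=1$. Hence $\E[\xi\mid Z_0=1]\leq1/\zeta_0$. By (b), $\E[\xi-\eta\mid Z_0=1]\geq1/\zeta_0$. So when $Z_0=1$, it chooses $A$ if $Z_1=0$ and $O$ if $Z_1=1$. Now \eqref{eq:dic} for $t^*$ and $t_1^-$ reads $L(h_1(t^*)-h_1(t_1^-))\leq g_1(t^*)-\gamma_1$, which fails for large $L$.

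(ii) Choose the agents and $\delta$ as in \S\ref{sec:proof}, but take each $h_i$ to have an atomless law. Suppose that $M^\alpha$ is matched for every $L$. Almost every $t$ admits types $s,s'$ with $h_i(s)<h_i(t)<h_i(s')$, so Lemma~\ref{lem:interim}(c) gives $R_i(Q_i^L(t))\to R_i(\bar q)$. By dominated convergence $C_i^L\to0$, and Lemma~\ref{lem:rigidity} yields a contradiction.

(iii) Choose the agents as in \S\ref{sec:proof}, and put $\sigma_i\coloneqq(-1)^{k-i}$. For $i\in K$, there are three types $t_i^-,t_i^*,t_i^+$ on which $H_i+\R$ restricts to all of $\R^3$. Choose $h_i,g_i\in H_i$ so that $\sigma_ih_i$ strictly increases along these types and $g_i(t_i^-)=g_i(t_i^+)<g_i(t_i^*)$. Choose $g_0\in H_0$ and types with $g_0(t_0^-)<g_0(t_0^*)$.

Let $\pi^\infty$ give $t_i^*$ probability $\zeta$ and $t_i^-$ probability $1-\zeta$ for $i\in K$, and give $t_0^*$ and $t_0^-$ probability $1/2$ each. Other agents have fixed full-support priors. Under $\pi^\infty$, $e=(1-\zeta)^k$ and $N=2/e$. Take $\zeta$ and $\delta$ so small that
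\begin{equation}\label{eq:choice}
\kappa\alpha>1/e+k^2\delta N.
\end{equation}
For each $L$, perform the construction under an independent full-support prior $\pi^L$, where $\pi^L\to\pi^\infty$. All its constants other than $L$ converge to their values under $\pi^\infty$.

Suppose that, for every $L$, some mixture with a constant mechanism is matched by a DIC mechanism with allocation rule $q^L$. Along a subsequence, $q^L\to q^\infty$ and the lotteries $m$ converge; call their limit $m$. Define $y(J,z)$ from $q^\infty$ and $\pi^\infty$ by conditioning on $Z_0=z$ and on $t_i=t_i^*$ for $i\in J$. Lemma~\ref{lem:interim}, with $t=t_i^*$ and $s=t_i^\pm$ in (c), gives \eqref{eq:limits}. Dividing \eqref{eq:dic} by $L$ gives
\begin{equation}\label{eq:mono}
\sigma_iR_i(q^\infty(t_i^*,t_{-i}))\geq\sigma_iR_i(q^\infty(t_i^-,t_{-i}))\qquad\text{for all }t_{-i}.
\end{equation}
So adding $i$ to $J$ weakly raises $\sigma_iR_i(y(J,z))$. In particular,
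\[
d_i\coloneqq\sigma_i\big(R_i(y(\{i\}))-R_i(y(\emptyset))\big)=\sigma_i\big(R_i(m)-R_i(y(\emptyset))\big)\geq0.
\]

We claim that \eqref{eq:two} holds. For $k=1$ this is immediate.

For $k\geq3$, we have $\sum_i\binom{k-1}{i-1}\sigma_iR_i=0$, because $R_i$ is affine in $i$. Thus $\sum_i\binom{k-1}{i-1}d_i=0$, and every $d_i$ vanishes. Then \eqref{eq:mono} is an equality on the support of $\pi^\infty$. This gives \eqref{eq:rigid}, hence \eqref{eq:two}.

For $k=2$, we have $\sigma_1=-1$, $\sigma_2=1$ and $R_1-R_2=b\,\xi$. Monotonicity and \eqref{eq:limits} yield
\[
b\,\xi(y(K))\leq R_1(y(\{2\}))-R_2(y(\{1\}))=b\big[\xi(y(\{1\}))+\xi(y(\{2\}))-\xi(m)\big],
\]
which is the first line of \eqref{eq:two}. Next, $d_1+d_2=b(\xi(y(\emptyset))-\xi(m))\leq\delta N$. So adding agent $1$ to $\emptyset$ lowers $\zeta_0R_1(y(\cdot,1))$ by at most $d_1\leq\delta N$. Adding agent $2$ afterwards does not lower $R_2$, so it lowers $R_1$ by at most $\delta N$. This is the second line.

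Finally, $\bar q(B)\geq\bar q(A)=e/2$ implies $(\xi(m)+\eta(m))/2\leq1/e$. Hence \eqref{eq:bound} contradicts \eqref{eq:choice}.
\end{proof}

It is natural to hope that on finite domains the threshold for matching is $1/\kappa$ under every prior. This is false, as the following case with $\kappa\leq2$ shows.

\begin{proposition}
Suppose that there are two agents, with three and two types respectively, and that the priors are uniform. Then $M^{13/25}$ is matched for every BIC mechanism $M$ in every environment.
\end{proposition}

\begin{proof}
Let agent $1$ have three types $t$, let agent $0$ have types $z\in\{0,1\}$, and put $\alpha\coloneqq13/25$. Define $S(y)\coloneqq v_0(1,y)-v_0(0,y)-\omega$, with the constant $\omega$ chosen so that $S(\bar q)=0$. Put $s\coloneqq S(Q_0(1))=-S(Q_0(0))$. By \eqref{eq:bic}, after relabeling the two types, $U_0(1)-U_0(0)-\omega\in[0,s]$. The corresponding quantity for $M^\alpha$ lies in $[0,\alpha s]$.

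Against report $t$, a rule $y(t,z)$ can give agent $0$ any \emph{ex post} utility difference in $\omega+[S(y(t,0)),S(y(t,1))]$, provided that this interval is nonempty. It therefore suffices to find two incentive-compatible menus $y(\cdot,0),y(\cdot,1)$ for agent $1$ whose utilities average to $U_1^\alpha$ and that satisfy
\begin{equation}\label{eq:need}
S(y(t,1))\geq S(y(t,0)),\qquad\E_tS(y(t,0))\leq0,\qquad\E_tS(y(t,1))\geq\alpha s.
\end{equation}

Suppose first that $\max S\geq5s/4$. Start from $\alpha Q_1(t)+(1-\alpha)Q_0(z)$, with $\alpha$ times agent $1$'s interim payments. At $z=1$, add an alternative that maximizes $S$ to her menu, at the lowest price at which no type gains, and assign it to an indifferent type. Her utilities are unchanged. Meanwhile $\E_tS(y(t,1))$ rises from $(1-\alpha)s$ by at least $(1-\alpha)(\max S-s)/3$, so it reaches $\frac{13}{12}(1-\alpha)s=\alpha s$. Thus \eqref{eq:need} holds.

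Now suppose that $\max S<5s/4$, so that $S(q(t,1))\geq s/2$ for every $t$. For a polytope $P$ of lotteries, let $\mathcal U(P)\subseteq\R^3$ be the polyhedron of utility vectors of incentive-compatible menus with lotteries in $P$. Its support function is finite only at vectors $\mu$ whose coordinates sum to zero. Such a $\mu\neq0$ has exactly one positive coordinate or exactly one negative coordinate. In the first case the support function equals $\max_{y\in P}\sum_t\mu_tv_1(t,y)$. In the second, with $\mu_{t'}<0$, it equals $\sum_{t\neq t'}\mu_t\max_{y\in P}(v_1(t,y)-v_1(t',y))$. Indeed, \eqref{eq:bic} gives these upper bounds, and they are attained by a constant menu and by offering each $y\in P$ at the price $v_1(t',y)$, respectively. Both expressions are additive in $P$, so $\mathcal U$ is additive under Minkowski sums.

With $P_z\coloneqq\conv\{q(t,z):t\in T_1\}$, we have $U_1\in\mathcal U(\frac12P_0+\frac12P_1)$. Hence there are incentive-compatible menus $y'(\cdot,z)$ in $P_z$ whose utilities average to $U_1$. Take
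\[
y(t,z)\coloneqq\tfrac2{25}y'(t,z)+\tfrac{11}{25}Q_1(t)+\tfrac{12}{25}Q_0(z),
\]
with the corresponding payments. Since $S(y'(t,1))\geq s/2$ and $S(y'(t,0))\leq5s/4$, \eqref{eq:need} holds.
\end{proof}

\section{Dropping the lotteries}

The counterexamples above, like that of \citet{whitmeyer}, use finely tuned lotteries over prizes. His characterization does not need them.

\begin{theorem}\label{thm:pure}
Let a finite domain $(T,X,u)$ have incentive rank at least two. There are an independent full-support prior for three agents sharing this domain, and an environment with four alternatives in which every $\lambda_i(a)$ is a sure prize, such that some deterministic BIC mechanism is not matched.
\end{theorem}

\begin{proof}
\emph{Step 1: two pairs of prizes.} Choose three types and three prizes on which $u$ still has rank two. Functions on these types, modulo constants, form a plane. Three rays divide it into three open sectors, according to which type is the unique maximizer. The six functions $u(\cdot,x')-u(\cdot,x)$ lie on three distinct lines through the origin. A line meets two sectors unless it contains one of the rays, in which case it meets the sector opposite that ray. So at least two sectors contain one of the six functions.

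Let $t^0,t^1$ be the types of two such sectors and $t^*$ the third type. In the sector of $t^z$, let $d^z=u(\cdot,x_z')-u(\cdot,x_z)$ be the function closest in angle to the ray that separates the two sectors. At most one of the six functions lies strictly between $d^0$ and $d^1$, so the angle between them across that ray is less than a half-turn. Hence, for some $\zeta\in(0,1)$, the function $d\coloneqq\zeta d^1+(1-\zeta)d^0$ satisfies $d(t^0)=d(t^1)>d(t^*)$.

For $\theta\in[0,1]$ let $f(x)\coloneqq u(t^*,x)-\theta u(t^0,x)-(1-\theta)u(t^1,x)$. The inequality $f(x_z)>f(x_z')$ holds for $z=0$ at $\theta=1$, for $z=1$ at $\theta=0$, and, by the property of $d$, for at least one $z$ at each $\theta$. As $[0,1]$ is connected, it holds for both values of $z$ at some $\theta\in(0,1)$. Fix that $\theta$, and exchange the labels $0$ and $1$ if necessary so that $f(x_0)\geq f(x_1)$.

\emph{Step 2: the mechanism.} The alternatives are the pairs $(z,j)\in\{0,1\}^2$. Agent $1$ receives $x_z$ if $j=0$ and $x_z'$ if $j=1$. For now, her type is uniform on $\{t^*,t^0,t^1\}$. Choose a ``high'' and a ``low'' type, and a ``good'' and a ``bad'' prize, such that the high type gains strictly more than the low type from exchanging the bad prize for the good one. Agents $2$ and $3$ are independently high with probability $\zeta$ and low otherwise. Agent $2$ receives the good prize if $z=1$, agent $3$ receives it if $j=1$, and otherwise they receive the bad prize.

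The mechanism sets $z=1$ exactly when agent $2$ is high, and then charges her the low type's gain. It sets $j=1$ exactly when $t_1\neq t^*$, and then charges agent $1$ the amount $d(t^0)$. It is BIC, and $U_1(t)=\zeta u(t,x_1)+(1-\zeta)u(t,x_0)$ for each of the three types.

\emph{Step 3: no match.} Suppose that a DIC mechanism has the same differences of interim utilities across types. By \eqref{eq:bic}, it sets $z=1$ whenever agent $2$ is high, and it sets $j=1$ with probability at least $2/3$ when agent $3$ is high. Let $V(t)$ be agent $1$'s \emph{ex post} utility, and let $y$ be the prize lottery of $t^*$, at given reports of the others. DIC gives
\[
V(t^*)-\theta V(t^0)-(1-\theta)V(t^1)\leq f(y)\leq
\begin{cases}f(x_1)&\text{if agent $2$ is high,}\\ f(x_0)&\text{otherwise.}\end{cases}
\]
The two ends have the same expectation, so equality always holds. Hence $t^*$ never obtains $j=1$, and both $t^0$ and $t^1$ are always indifferent to reporting $t^*$. When agents $2$ and $3$ are both high, $t^*$ therefore obtains $(1,0)$, while $t^0$ and $t^1$ must both obtain $(1,1)$, necessarily at the same price. Their indifference gives $d^1(t^0)=d^1(t^1)$, although $t^1$ is the unique maximizer of $d^1$. This is a contradiction.

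\emph{Step 4: full support.} We follow \citet[Lemma 5.4]{whitmeyer}. Give each remaining type probability $\varepsilon$ and let it make a best report among the types already used. Reduce the probabilities of those types so that the distribution of reports is unchanged. The resulting mechanism is BIC and gives the original types their old utilities. Suppose that it is matched along a sequence $\varepsilon\downarrow0$. DIC bounds the differences of \emph{ex post} utilities across an agent's types, so these differences and the allocation rules converge along a subsequence. The limit, restricted to the original types, contradicts Step 3.
\end{proof}

\section{Relation to the literature}

\citet{mv2010} prove BIC--DIC equivalence for single-object auctions. \citet{ggkms}, building on \citet{gutmann}, extend it to social choice with scalar types and linear utility, and give examples in which it fails without these assumptions. \citet{kl} treat a class of nonlinear utilities. Further failures appear in \citet{mv2019} for multi-object trade, in \citet{yao} and \citet{yin} for optimal multi-item auctions, and in \citet{yy} for deterministic replacements.

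The closest work is \citet{whitmeyer}, to whom we owe the framework, the notion of incentive rank and the qualitative characterization for a common finite domain. Theorem~\ref{thm:main} replaces that characterization by an exact threshold, valid for each number of agents, each prior, and agent-specific or infinite domains. Theorems~\ref{thm:utilities} and~\ref{thm:pure} show that the characterization survives without the surplus requirement and without lotteries. His counterexample has one feature that ours lack: the two agents' lotteries sum to the same measure under every alternative.

Several of our tools have precedents. Mixtures of rules that each listen to one agent go back to \citet{gibbard}. The use of convex minimization to find a monotone rule with given marginals comes from \citet{gutmann} and \citet{ggkms}. Score rules implement reduced forms in \citet{cdw} and \citet{aks}, and \citet{hk} study the truthfulness of the logit rule. The conflict between different agents' directions in Lemma~\ref{lem:algebra} is similar in spirit to the argument of \citet{jmmz} on \emph{ex post} implementation with interdependent values.

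We leave three questions open. We have not shown that the endpoint $1/\kappa$ is attainable for arbitrary infinite rank-one type sets. We have not determined the threshold for matching interim utilities alone on a finite domain under a fixed prior. And Theorem~\ref{thm:pure} is qualitative: we do not know the threshold when alternatives must assign sure prizes.

\end{document}
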